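\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\gro}{\mathfrak o}
\newcommand{\hc}{\hat c}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\grad}{\operatorname{grad}}
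\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\etat}{\eta_{\mathrm{trivial}}}
\newcommand{\rat}{\rho_{\mathrm{an}}}
\newcommand{\tauBH}{\tau^{\mathrm{BH}}}

\begin{document}

\title[An exact comparison of torsions]{An exact comparison of the refined analytic, the Burghelea-Haller and the Farber-Turaev torsions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman and Kappeler showed that the Burghelea-Haller torsion agrees up to sign with a quadratic form built from the refined analytic torsion. We compute this sign in terms of the semi-characteristic and a Stiefel-Whitney number. We deduce it from an identity between the torsions themselves, rather than their squares. For every flat complex vector bundle over a closed oriented odd-dimensional manifold, the ratio of the refined analytic and the Farber-Turaev torsions is an explicit power of $i$ times the exponentiated relative $\eta$-invariant of a Dirac operator attached to the Euler structure. No undetermined constant or sign remains.
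\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

\subsection{The refined analytic torsion and its quadratic form}
Throughout the paper $M$ is a closed connected oriented manifold of dimension $d=2r-1$, and $(E,\n)$ is a flat complex vector bundle of rank $n$ over $M$. We do not assume that $\n$ is Hermitian or acyclic. Put
\[
 h\ :=\ \sum_{j\ \even}\dim H^j(M,\RR).
\]
The parity of $h$ is the real semi-characteristic of $M$.

Braverman and Kappeler \cite{BK1,BK2} constructed the \emph{refined analytic torsion} $\rat(\n)$, a generator of the line $\Det(H^\bullet(M,E))$. In \cite{BK4} they associated with it the quadratic form $\tau_\n$ on this line for which
\begin{equation}\label{E:tau}
 \tau_\n\big(\rat(\n)\big)\ =\ e^{-2\pi i(\eta(\n)-n\etat)}.
\end{equation}
Here $\eta(\n)$ is the $\eta$-invariant of the even part $\B_\even$ of the odd signature operator, and $\etat$ is the same invariant for the trivial line bundle.

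\subsection{The sign of the Burghelea-Haller torsion}
When $E$ carries a non-degenerate symmetric bilinear form $b$, Burghelea and Haller \cite{BH1} define another quadratic form $\tauBH_{b,\n}$ on the same line. The main theorem of \cite{BK4}, Theorem~1.6 there, says that $\tauBH_{b,\n}=\pm\tau_\n$. Our first result removes the ambiguity. Let $w_1(E,b)\in H^1(M,\ZZ_2)$ be the class of the double covering $\{v\in\Lambda^nE:\ b(v,v)=1\}$ of $M$.

\begin{Thm}\label{T:sign}
For every non-degenerate symmetric bilinear form $b$ on $E$,
\begin{equation}\label{E:sign}
 \tauBH_{b,\n}\ =\ (-1)^{\,rhn\,+\,\langle w_1(E,b)\cup w_{d-1}(M),[M]\rangle}\ \tau_\n .
\end{equation}
In particular, if $d\equiv3\pmod 4$, then $\tauBH_{b,\n}=\tau_\n$ for all $b$.
\end{Thm}

The proof is given in Section~\ref{S:BH}. Both signs occur, even for a fixed flat bundle. For the trivial line bundle over $S^1\times\CC P^2$, the sign is $-1$ if $b=1$, and it is $+1$ if $b$ is the coordinate function $S^1\to\CC^*$.

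We obtain Theorem~\ref{T:sign} by squaring a more precise identity, which involves the combinatorial torsion.

\subsection{Earlier comparisons with the Farber-Turaev torsion}
The Farber-Turaev torsion $\rho_{\eps,\gro}(\n)\in\Det(H^\bullet(M,E))$ depends on an Euler structure $\eps$ and on an orientation $\gro$ of $\Det(H^\bullet(M,\RR))$, cf.\ \cite{Tu,FT}. Braverman and Kappeler \cite{BK3} found the ratio $\rat/\rho_{\eps,\gro}$ up to a constant of modulus one on each connected component of the space of flat connections. Huang \cite{Hu} showed that this constant does depend on the component. For components containing a Hermitian connection he computed it up to a power of $i$, and up to sign in the acyclic case.

The \emph{square} of $\rho_{\eps,\gro}$ has since been understood. Su and Zhang \cite{SZ} expressed it through $\tauBH$, as conjectured in \cite{BH1}; a proof up to sign is in \cite{BH2}. Cappell and Miller \cite{CM} identified their analytic torsion, which is dual to $\tau_\n$, with the combinatorial torsion of $E\oplus E^*$. Statements of this kind cannot distinguish $\rho_{\eps,\gro}$ from $-\rho_{\eps,\gro}$. The results on the sign in \cite{Fa,BK1,BK3} only compare connections lying in the same component. For line bundles over $3$-manifolds, Mikhaylov \cite[\S2.3]{Mi} conjectured an index formula for the sign, involving a spin structure.

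\subsection{The Dirac operator of an Euler structure}\label{SS:DX}
Let $X$ be a nowhere vanishing vector field representing $\eps$. Fix a Riemannian metric $g^M$, let $\Gamma$ be the chirality operator \eqref{E:Gamma}, and set $\hc(X)=X^\flat\wedge\,+\,\iota_X$. The endomorphism $\Gamma\hc(X)$ of $\Lambda^\even T^*M\otimes\CC$ is skew-adjoint, has square $-|X|^2$, and commutes with the leading symbol of $\B_\even$. Put
\[
 \Lambda_X\ :=\ \Ker\big(\Gamma\hc(X)+i|X|\big),\qquad\text{so that}\qquad
 \Lambda^\even T^*M\otimes\CC=\Lambda_X\oplus\Lambda_{-X}.
\]
If $\operatorname{pr}_X$ is the projection onto the first summand, then
\[
 \D_X(\n)\ :=\ \operatorname{pr}_X\circ\,\B_\even:\ C^\infty(M,\Lambda_X\otimes E)\longrightarrow C^\infty(M,\Lambda_X\otimes E)
\]
is an operator of Dirac type. For $d=3$ it is a twisted spin$^c$ Dirac operator, up to a term of order zero. We define
\begin{equation}\label{E:xi}
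 \xi_\eps(\n)\ :=\ \eta\big(\D_X(\n)\big)-n\,\eta\big(\D_{X,\mathrm{trivial}}\big)\ \in\ \CC/\ZZ .
\end{equation}
By Proposition~\ref{P:mass}, this class is independent of $g^M$ and of the representative $X$. For Hermitian $\n$ it is an invariant of the type computed in $K$-theory by the index theorem for flat bundles \cite{APS3}.

\subsection{The comparison theorem}
Poincar\'e duality determines a cohomological orientation $\gro_M$. It is defined in Subsection~\ref{SS:FT}, where we also fix the sign convention for $\rho_{\eps,\gro}$. The following theorem is our main result.

\begin{Thm}\label{T:main}
For every flat complex vector bundle $(E,\n)$ of rank $n$ over $M$ and every Euler structure $\eps$,
\begin{equation}\label{E:main}
 \rat(\n)\ =\ i^{-rhn}\cdot e^{-2\pi i\,\xi_\eps(\n)}\cdot\rho_{\eps,\gro_M}(\n).
\end{equation}
\end{Thm}

The proof is given in Section~\ref{S:proof}. A first consequence is a spectral formula for the Turaev torsion of a single unitary representation, sign included.

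\begin{Cor}\label{C:phase}
If $\n$ is Hermitian and acyclic, then
\[
 \frac{\rho_{\eps,\gro_M}(\n)}{|\rho_{\eps,\gro_M}(\n)|}
 \ =\ i^{\,rhn}\,\exp\Big(2\pi i\,\xi_\eps(\n)-\pi i\big(\eta(\n)-n\etat\big)\Big).
\]
\end{Cor}

Let $c(\eps)\in H_1(M,\ZZ)$ be the characteristic class of $\eps$, and let $\Mon_\n$ denote the monodromy. Squaring \eqref{E:main} gives the next statement.

\begin{Cor}\label{C:square}
For all $\n$, $\eps$ and $\gro$,
\begin{equation}\label{E:square}
 \tau_\n\big(\rho_{\eps,\gro}(\n)\big)\ =\ (-1)^{rhn}\,\det\Mon_\n\big(c(\eps)\big).
\end{equation}
\end{Cor}

\begin{Rem}
(i) Formula \eqref{E:square} without the factor $(-1)^{rhn}$ is Conjecture~1.12 of \cite{BK4}. The conjecture is therefore true exactly when $rhn$ is even. The same factor has to be inserted in Theorem~1.14(ii) of \cite{BK4}; see Subsection~\ref{SS:examples} for a direct check.

(ii) Up to the sign conventions in Poincar\'e duality, Corollary~\ref{C:square} is the theorem of Cappell and Miller, so only its explicit sign and its proof should be regarded as new. Their theorem is not used below.
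\end{Rem}

\subsection{The method and its sources}
We study the determinant of $\B_\even+T\,\Gamma\hc(V)$, for a vector field $V$ and $T\to+\infty$, divided by the same determinant for the trivial bundle of rank $n$. When $V$ is the gradient of a Morse function, it leads to the ratio $\rat/\rho_{\eps,\gro}$. When $V=X$, it tends to $e^{-2\pi i\xi_\eps}$. The two fields can be chosen to agree outside a ball, over which $E$ is trivial, and an excision argument shows that the two limits coincide. Since we work with a first order operator, no square root is ever taken.

The Witten deformation \cite{Wi,HS} was applied to torsion by Bismut and Zhang \cite{BZ}, and to the non-self-adjoint Laplacian used here by Cappell and Miller \cite{CM}. Cancelling local terms by comparing two bundles is an idea of Burghelea, Friedlander and Kappeler \cite{BFK} and of Braverman \cite{Br}. The use of vector fields to decompose the signature operator goes back to Atiyah \cite{At}. The appearance of $\eta$-invariants in Dirac determinants with a large mass is familiar from the parity anomaly \cite{ADM}.

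\section{The Refined Analytic and the Farber-Turaev Torsions}\label{S:def}

In this section we fix all signs and recall the two torsions. It is convenient to describe elements of a determinant line by isomorphisms between the even and the odd parts of a graded space.

\subsection{Determinant lines}
We use the conventions of \cite[\S2]{BK2}. For $V=V^0\oplus\dots\oplus V^d$ let $\Det(V)=\bigotimes_j\Det(V^j)^{(-1)^j}$. Given non-zero $v_j\in\Det(V^j)$, write $\langle v_j\rangle=v_0\otimes v_1^{-1}\otimes\dots\otimes v_d^{-1}$. The \emph{fusion} product $\Det(V)\otimes\Det(V')\to\Det(V\oplus V')$ is
\begin{equation}\label{E:fusion}
 \langle v_j\rangle\cdot\langle v'_j\rangle\ =\ (-1)^{\sum_{k<j}n_jn'_k}\,\langle v_j\wedge v'_j\rangle,
 \qquad n_j=\dim V^j,\quad n'_j=\dim V'^j.
\end{equation}
For a sequence of integers $a=(a_0,\dots,a_d)$ set
\[
 S(a)\ =\ \tfrac12\sum_j a_j\big(a_j-(-1)^j\big).
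\]
Then $S(a+a')=S(a)+S(a')+\sum_ja_ja_j'$.

Let $(C,\partial)$ be a finite dimensional complex. Write $C^j=\partial A^{j-1}\oplus H^j\oplus A^j$, where the first two summands form $\Ker\partial$. The isomorphism $\phi:\Det(C)\to\Det(H^\bullet(C))$ is given by
\[
 \phi\,\langle\partial x_{j-1}\wedge y_j\wedge x_j\rangle\ =\ (-1)^{S(\dim A^\bullet)}\,\langle y_j\rangle,
 \qquad x_j\in\Det(A^j),\ y_j\in\Det(H^j).
\]
It commutes with fusion, by \cite[Lemma~2.7]{BK2}.

Suppose $\Gamma$ is an involution of $V$ with $\Gamma V^j=V^{d-j}$. Choose the $v_j$ so that $v_{d-j}=\Gamma v_j$, and put
\[
 c_\Gamma=(-1)^{\mathcal R(V)}\langle v_j\rangle,\qquad
 \mathcal R(V)=\tfrac12\sum_{j<r}n_j\big(n_j+(-1)^{r+j}\big).
\]

\subsection{The element defined by an isomorphism}
Set $a_j(V)=\sum_{k\le j}(-1)^{j-k}n_k$. Given an isomorphism $G:V^\even\to V^\odd$, choose the $v_j$ so that
\[
 G(v_0\wedge v_2\wedge\dots\wedge v_{d-1})=v_1\wedge v_3\wedge\dots\wedge v_d,
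\]
and define
\[
 [G]\ :=\ (-1)^{S(a(V))}\,\langle v_j\rangle\ \in\ \Det(V).
\]
We shall also use the integers $m_k=(-1)^k\lfloor k/2\rfloor$. For any numbers $t_0,\dots,t_{d+1}$ with $t_0=t_{d+1}=0$, they satisfy
\begin{equation}\label{E:mk}
 \sum_{k=0}^d m_k\,(t_k+t_{k+1})\ =\ \sum_{k\ \even}t_k .
\end{equation}

\begin{Lem}\label{L:alg}
(i) $[Gg]=(\det g)^{-1}[G]$ for $g\in GL(V^\even)$, and $[G\oplus G']=[G]\cdot[G']$.

(ii) $c_\Gamma=(-1)^{(r-1)\dim V^\even}\,[\Gamma]$.

(iii) Let $(C,\partial)$ be a complex and let $\delta$ be a differential on $C$ of degree $-1$ such that $\Delta=(\partial+\delta)^2$ is invertible. Then $C$ is acyclic and
\[
 \phi[\partial+\delta]\ =\ \prod_k\det(\Delta|_{C^k})^{-m_k}.
\]
\end{Lem}

\begin{proof}
(i) The first formula is clear. Separating the primed from the unprimed factors in the even and in the odd wedge products costs the sign $(-1)^{\sum n_jn'_k}$, the sum being over $k<j$ with $j-k$ even. In view of \eqref{E:fusion}, we must check that the sum over $k<j$ with $j-k$ odd is congruent mod~$2$ to $\sum_ja_ja'_j$, where $a=a(V)$ and $a'=a(V')$. Since $n_j=a_j+a_{j-1}$ and $a_{-1}=a_d=0$, this sum equals
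\[
 \sum_j(a_j+a_{j-1})\sum_{k<j}a'_k\ \equiv\ \sum_ja_ja'_j \pmod 2 .
\]

Call $V$ \emph{elementary} if it has a basis of two vectors, of degrees $j<j'$, which correspond under $G$. In this case $S(a(V))\equiv j\pmod2$.

(ii) If $n_j=n_{d-j}$ and $n'_j=n'_{d-j}$, then, mod~$2$,
\[
 \sum_{k<j}n_jn_k'\ \equiv\ \sum_{j<r}n_jn'_j\ =\ \mathcal R(V\oplus V')-\mathcal R(V)-\mathcal R(V').
\]
So both sides of (ii) are multiplicative under fusion, and we may assume that $V$ is elementary with degrees $j<d-j$. Then $\mathcal R\equiv r+j+1$ and $S\equiv j$, as required.

(iii) We have $C=\IM\partial\oplus\IM\delta$. The map $\kappa=\delta\Delta^{-1}$ vanishes on $\IM\delta$ and inverts $\partial:\IM\delta\to\IM\partial$. Thus $(C,\partial,\kappa)$ is a sum of elementary acyclic complexes with degrees $j,j+1$. On each of them the signs in $\phi$ and in $[\partial+\kappa]$ are both $(-1)^j$. Hence $\phi[\partial+\kappa]=1$. Now $\partial+\delta=(\partial+\kappa)g$, where $g=\Delta$ on $\IM\partial$ and $g=1$ on $\IM\delta$. Apply (i), and \eqref{E:mk} with $t_k=\log\det(\Delta|_{\partial C^{k-1}})$.
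\end{proof}

\subsection{Determinants and $\eta$-invariants}
We call an operator $A$ \emph{admissible} if it is the sum of a smoothing operator and an elliptic differential operator of positive order with self-adjoint leading symbol. For invertible $A$ and an Agmon angle $\theta$, let $\zeta_\theta(s,A)=\Tr A^{-s}$, with arguments taken in $(\theta,\theta+2\pi)$. The number $\exp(-\zeta_\theta'(0,A))$ is the same for all $\theta\in(-\pi,0)$, and we denote it by $\Det A$. For $\theta\in(-2\pi,-\pi)$ we denote it by $\Det^\vee A$. If $K$ is smoothing and $1+K$ is invertible, then
\begin{equation}\label{E:fred}
 \Det\big(A(1+K)\big)=\Det A\cdot\det(1+K),
\end{equation}
where $\det$ is the Fredholm determinant.

Let $\zeta_>(s)$ be the $\zeta$-function of the part of $A$ with spectrum in $\RE z>0$, and let $\zeta_<(s)$ be the same function for $-A$. Both are regular at $0$, cf.\ \cite{Gi}. As in \cite{BK4},
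\[
 \eta(A)=\tfrac12\big(\zeta_>(0)-\zeta_<(0)+N_+-N_-+N_0\big),
\]
where $N_+$, $N_-$ and $N_0$ count the eigenvalues on the positive imaginary half-axis, on the negative one, and at $0$, with algebraic multiplicities. If $A$ has no eigenvalues on $i\RR$, then $\zeta_\theta=\zeta_>+e^{\mp i\pi s}\zeta_<$ for $\theta=-\pi/2$ and $\theta=-3\pi/2$ respectively. Hence
\begin{equation}\label{E:cuts}
 \Det A=e^{-\zeta_>'(0)-\zeta_<'(0)+i\pi\zeta_<(0)},\qquad
 \Det^\vee A=e^{-2\pi i\zeta_<(0)}\Det A .
\end{equation}

\subsection{The refined analytic torsion}\label{SS:rat}
On $k$-forms set
\begin{equation}\label{E:Gamma}
 \Gamma=i^r(-1)^{k(k+1)/2}*.
\end{equation}
Then $\Gamma=\Gamma^*=\Gamma^{-1}$ and $\Gamma(v^\flat\wedge)\Gamma=-\iota_v$. So $\Gamma$ anticommutes with $\hc(v)$ and commutes with $v^\flat\wedge-\,\iota_v$. The latter operator anticommutes with every $\hc(v')$. This gives the properties of $\Gamma\hc(X)$ stated in Subsection~\ref{SS:DX}. Put
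\[
 \delta=\Gamma\n\Gamma,\qquad D=\n+\delta,\qquad \B=\Gamma D,\qquad \Delta=D^2=\B^2,
\]
and $\eta(\n)=\eta(\B_\even)$. For $\lambda\ge0$ decompose $\Omega^\bullet(M,E)=\Omega^\bullet_{[0,\lambda]}\oplus\Omega^\bullet_{(\lambda,\infty)}$ according to the absolute values of the eigenvalues of $\Delta$. The first summand is a finite dimensional $\Gamma$-invariant subcomplex computing $H^\bullet(M,E)$. Let $\B^+$ and $\B^-$ be the restrictions of $\B$ to the intersections of $\Omega^\even_{(\lambda,\infty)}$ with $\Ker\delta$ and $\Ker\n$. With $c_\Gamma\in\Det(\Omega^\bullet_{[0,\lambda]})$, one defines
\begin{equation}\label{E:rho}
 \rho(\n,g^M)=\frac{\Det\B^+}{\Det(-\B^-)}\,\phi(c_\Gamma),\qquad
 \rat(\n)=e^{i\pi n\etat}\,\rho(\n,g^M).
\end{equation}
The element $\rat(\n)$ is independent of $\lambda$ and $g^M$, by Proposition~7.8 and Theorem~9.6 of \cite{BK2}.

Our $\etat$ includes the contribution $h/2$ of the kernel. If it is omitted, as in \cite{BK3,Hu}, then $\rat$ is multiplied by $i^{-hn}$ and $\tau_\n$ is unchanged.

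\subsection{The Farber-Turaev torsion}\label{SS:FT}
An Euler structure $\eps=[X]$ is a class of nowhere vanishing vector fields modulo homotopy and modification inside a ball. Put $\eps^*=[-X]$. For $d\ge3$ the group $H_1(M,\ZZ)$ acts freely and transitively on the Euler structures, and $c(\eps)$ is defined by $\eps=c(\eps)\cdot\eps^*$. It is Poincar\'e dual to the Euler class of $X^\perp$, cf.\ \cite[\S5]{Tu}. Hence
\begin{equation}\label{E:cw}
 \langle w,c(\eps)\rangle=\langle w\cup w_{d-1}(M),[M]\rangle,\qquad w\in H^1(M,\ZZ_2).
\end{equation}

Fix a Morse function $f$ and a metric $g^M$ satisfying the Smale transversality condition. We choose them so that near each critical point $p$, of index $k$, there are coordinates in which $g^M$ is Euclidean and
\begin{equation}\label{E:morse}
 f=f(p)-\tfrac12(x_1^2+\dots+x_k^2)+\tfrac12(x_{k+1}^2+\dots+x_d^2).
\end{equation}
Orient the descending manifolds $W_p$, and trivialize $E$ over each $W_p$ by parallel transport from $p$. By Laudenbach's appendix to \cite{BZ}, the map
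\[
 I:\ \Omega^\bullet(M,E)\longrightarrow C^\bullet(f,E)=\bigoplus_pE_p,\qquad
 I(\omega)=\Big(\int_{W_p}\omega\Big)_p,
\]
is bounded in the $C^0$-norm and is a quasi-isomorphism onto the Thom-Smale complex. We use it to identify the two cohomologies.

Join a base point to the critical points by arcs forming an embedded tree, and let the open ball $U$ be a regular neighborhood of this tree. Since $\chi(M)=0$, there is a nowhere vanishing vector field $X$ such that
\begin{equation}\label{E:X}
 X=\grad f\quad\text{outside a compact subset of }U.
\end{equation}
The sum of the arcs, taken with the signs $(-1)^{\ind p}$, is an Euler chain. Sending it to $[X]$ is Turaev's $H_1(M,\ZZ)$-equivariant identification of combinatorial and smooth Euler structures, cf.\ \cite[\S6]{Tu} and \cite[\S\S2--3]{BH1}. In particular every $\eps$ arises in this way, with the same $f$. (If one uses $-\grad f$ in this identification, then $\eps$ and $\eps^*$ are interchanged.)

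Choose a bijection $\sigma$ from the critical points of even index to those of odd index. Parallel transport in $U$ from $p$ to $\sigma(p)$ defines an isomorphism $\sigma_E:C^\even(f,E)\to C^\odd(f,E)$. Reversing the orientation of one $W_p$ if necessary, we arrange that for the trivial real line bundle the element $\phi[\sigma_\RR]$ is positive with respect to $\gro$. Then, for $\eps=[X]$,
\begin{equation}\label{E:FT}
 \rho_{\eps,\gro}(\n)\ :=\ \phi[\sigma_E]\ \in\ \Det\big(H^\bullet(M,E)\big).
\end{equation}
Changing the arc to $p$ by a loop $\gamma$ multiplies \eqref{E:FT} by $\det\Mon_\n(\gamma)^{(-1)^{\ind p}}$. Therefore
\begin{equation}\label{E:epsstar}
 \rho_{\eps,\gro}(\n)=\det\Mon_\n\big(c(\eps)\big)\cdot\rho_{\eps^*,\gro}(\n).
\end{equation}
For $d=1$ we take $f$ with two critical points. The two arcs joining them give the two classes $\eps$ and $\eps^*$, and \eqref{E:cw}, \eqref{E:epsstar} hold with $c(\eps)$ a generator of $H_1(S^1,\ZZ)$.

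Finally, $\Gamma_0=i^{-r}\Gamma$ is a real operator. Acting on harmonic forms it gives an isomorphism $H^\even(M,\RR)\to H^\odd(M,\RR)$. We let $\gro_M$ be the orientation for which $[\Gamma_0]$ is positive. By continuity it does not depend on $g^M$.

\begin{Rem}
Let $C=C^\bullet(f,E)$ and $H=H^\bullet(M,E)$, and order the critical points compatibly with the index. Since $a(C)=\dim A^\bullet+a(H)$, the element \eqref{E:FT} is Milnor's torsion of the complex $C$, based cell by cell, multiplied by
\[
 \operatorname{sgn}(\sigma)^n\cdot(-1)^{\sum_ja_j(C)a_j(H)}\cdot(-1)^{S(a(H))+\sum_ja_j(H)}.
\]
The first two factors constitute the sign rule of \cite{Tu,FT}. The last one is a normalization of $\Det(H)$ adapted to $\phi$. It depends only on the Betti numbers, equals $1$ in the acyclic case, and is invisible to quadratic forms.
\end{Rem}

\section{Relative Determinants}\label{S:rel}

In this section we compare operators twisted by $E$ with their untwisted versions. The two are locally isomorphic, so all local terms cancel. We use this to compute the limit which produces $\xi_\eps$.

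\subsection{Matched pairs}
Let $\W$ be a vector bundle over $M$. An operator $q$ on sections of $\W$, whose Schwartz kernel is supported close to the diagonal, has a lift $q_E$ to $\W\otimes E$. The lift equals $q\otimes1$ in local flat frames of $E$. For sufficiently small supports $(qq')_E=q_Eq'_E$.

A \emph{matched pair} $P=(P^E,P^\CC)$ consists of pseudodifferential operators on $\W\otimes E$ and on $\W$ such that $P^E-q_E$ and $P^\CC-q$ are smoothing for some $q$ as above. The support of the kernel of $q$ can be taken arbitrarily close to the diagonal. Matched pairs form an algebra. The inverse of an elliptic pair with invertible members is matched, as one sees by lifting a parametrix. A differential operator $q$ gives the pair $(q_E,q)$, which we denote by $q$ again. In this way $\n$, $\delta$, $\B$, $\Delta$ and $\D_X$ are matched pairs. Define
\[
 \Tr_\rel P\ :=\ \Tr(P^E-q_E)-n\Tr(P^\CC-q).
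\]
This does not depend on $q$, because $\Tr q_E=n\Tr q$ for $q$ of order less than $-d$. For the same reason $\Tr_\rel P=\Tr P^E-n\Tr P^\CC$ if the order of $P$ is less than $-d$. Moreover,
\begin{equation}\label{E:cyclic}
 \Tr_\rel(PP')=\Tr_\rel(P'P).
\end{equation}
Indeed, $[P,P']^E-[q,q']_E$ and $[P,P']^\CC-[q,q']$ are sums of commutators in which one factor is smoothing.

For a matched pair $A$ of admissible operators put $\eta_\rel(A)=\eta(A^E)-n\eta(A^\CC)$. If both members are invertible, put
\[
 \Det_\rel A=\Det A^E/(\Det A^\CC)^n,
\]
and define $\Det_\rel^\vee A$ similarly. By Seeley's theorem, cf.\ \cite[\S11]{Sh}, the complex powers of an operator form a holomorphic family whose full symbol is determined locally by the symbol of the operator. So $A^{-s}$ is a matched pair, and
\[
 \zeta_\rel(s,A):=\zeta_\theta(s,A^E)-n\zeta_\theta(s,A^\CC)=\Tr_\rel A^{-s}
\]
is an entire function with $\zeta_\rel(0,A)=\Tr_\rel1=0$. For a smooth family of invertible admissible pairs, the identity $\partial_t\zeta_\rel(s,A_t)=-s\Tr_\rel(\dot A_tA_t^{-s-1})$ extends from $\RE s\gg0$ to all $s$. Hence
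\begin{equation}\label{E:var}
 \partial_t\log\Det_\rel A_t\ =\ \partial_t\log\Det^\vee_\rel A_t\ =\ \Tr_\rel(\dot A_tA_t^{-1}).
\end{equation}

\begin{Lem}\label{L:eta}
Let $A$ be an admissible matched pair of order one. The class of $\eta_\rel(A)$ in $\CC/\ZZ$ does not change if an endomorphism of $\W$ is added to $A$. If $A$ is invertible, then
\[
 \Det_\rel A=e^{-2\pi i\eta_\rel(A)}\,\Det^\vee_\rel A.
\]
\end{Lem}

\begin{proof}
If there are no eigenvalues on $i\RR$, the formula follows from \eqref{E:cuts} and $\zeta_\rel(0,A)=0$. In general let $\Pi_0$ be the pair of spectral projections for the eigenvalues on $i\RR$. The pair $A'=A(1-\Pi_0)+\Pi_0$ has no such eigenvalues, and $\eta_\rel(A')\equiv\eta_\rel(A)$ mod $\ZZ$.

It remains to show that $\Det_\rel/\Det^\vee_\rel$ takes the same value on two invertible admissible pairs which differ by an endomorphism of $\W$ and smoothing operators. On the complex line through these pairs, invertibility fails only on a discrete set. On its complement the ratio is constant by \eqref{E:var}.
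\end{proof}

\subsection{Families elliptic with parameter}
A family of smoothing operators, defined for large $T$, is \emph{negligible} if its norm between any two Sobolev spaces is $O(T^{-\infty})$. Its trace norm is then $O(T^{-\infty})$ as well.

Consider admissible differential operators $A_T=\sum_{j=0}^mT^jA^{(j)}$ on $\W$, where $A^{(j)}$ has order at most $m-j$. Let $\alpha_j(x,\xi)$ be the symbol of order $m-j$ of $A^{(j)}$. The family is \emph{elliptic with parameter} if $\sum_jT^j\alpha_j(x,\xi)$ is invertible for all $(\xi,T)\ne0$ with $T\ge0$.

Such a family has a parametrix $q_T$ with negligible remainders, cf.\ \cite[\S9]{Sh}. The parametrix is $O(T^{-m})$ on each Sobolev space, and its kernel can be supported in any given neighborhood of the diagonal. Its lift is a parametrix of the same kind for $A_T^E$. So for large $T$ the pair $A_T$ is invertible, and
\begin{equation}\label{E:local}
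 (A_T^E)^{-1}-(q_T)_E\quad\text{and}\quad(A_T^\CC)^{-1}-q_T\quad\text{are negligible.}
\end{equation}
All of this is uniform in an auxiliary parameter ranging over a compact interval.

\begin{Lem}\label{L:limit}
(i) If $A_{T,t}$, $t\in[0,1]$, is a smooth homotopy of families elliptic with parameter, then $\Det_\rel A_{T,1}/\Det_\rel A_{T,0}\to1$ as $T\to+\infty$.

(ii) Let $\Delta_k$ be the restriction of $\Delta$ to $k$-forms, and let $\D$ be an admissible differential operator of order one on $\W$. Then, as $T\to+\infty$,
\[
 \Det_\rel(\Delta_k+T^2)\to1,\qquad \Det_\rel(\D+iT)\to1,\qquad
 \Det_\rel(\D-iT)\to e^{-2\pi i\eta_\rel(\D)}.
\]
\end{Lem}

\begin{proof}
(i) By \eqref{E:var} and \eqref{E:local}, $\partial_t\log\Det_\rel A_{T,t}=O(T^{-\infty})$ uniformly in $t$.

(ii) Let $L$ be $\Delta_k$ or $\pm i\D$. By \eqref{E:local}, $\Tr_\rel(L+t)^{-1}=O(t^{-\infty})$ as $t\to+\infty$. For large $T$ and $0<\RE s<1$, the principal branch of the power is
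\[
 (L+T)^{-s}=\frac{\sin\pi s}{\pi}\int_0^\infty t^{-s}(L+T+t)^{-1}dt.
\]
Inserting \eqref{E:local}, we get
\[
 \Tr_\rel(L+T)^{-s}=\frac{\sin\pi s}{\pi}\int_0^\infty t^{-s}\,\Tr_\rel(L+T+t)^{-1}dt .
\]
By analytic continuation this holds for all $s$ with $\RE s<1$. The right hand side vanishes at $s=0$. Its derivative there is $\int_T^\infty\Tr_\rel(L+t)^{-1}dt$, which tends to $0$. For $L=\Delta_k$ this is the first limit.

Next, $(\D\pm iT)^{-s}=e^{\mp i\pi s/2}(T\mp i\D)^{-s}$, where the Agmon angle on the left is $-\pi/2$ for the upper sign and $-3\pi/2$ for the lower one. Hence $\Det_\rel(\D+iT)\to1$ and $\Det^\vee_\rel(\D-iT)\to1$. Lemma~\ref{L:eta} now gives the third limit.
\end{proof}

The next lemma allows us to modify a family over a set where $E$ is trivial. The modified family need not be elliptic with parameter.

\begin{Lem}[Excision]\label{L:exc}
Let $A_T$ be elliptic with parameter. Suppose that $E$ has a flat frame over an open set $U$, and let $\psi\in C_c^\infty(U)$. Let $w_T$ be the sum of an endomorphism of $\W$ and a smoothing operator, with $w_T=\psi w_T=w_T\psi$. Let it act on $\W\otimes E$ by means of the frame. Assume that for large $T$ the operator $A_T^\CC+w_T$ is invertible, and that the $L^2$-norms of its inverse and of $w_T$ grow at most polynomially. Then $A_T^E+w_T$ is invertible for large $T$, and
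\[
 \Det_\rel(A_T+w_T)\,/\,\Det_\rel A_T\ \longrightarrow\ 1 .
\]
\end{Lem}

\begin{proof}
We omit the index $T$. Let $F=M\times\CC^n$ and $A^F=A^\CC\otimes1$. For $*=E,F$ use the frame to view $R^*=\psi(A^*)^{-1}\psi$ as an operator on $\W\otimes F$. By \eqref{E:local}, $R^E-R^F$ is negligible.

Let $z\in\CC$. Recall that $1+PP'$ is invertible exactly when $1+P'P$ is. Therefore $A^*+zw$ is invertible exactly when $1+zwR^*$ is. In this case the identity $(A^*+zw)(A^*)^{-1}\psi=\psi(1+zwR^*)$ gives
\begin{equation}\label{E:res}
 \psi(A^*+zw)^{-1}\psi=R^*(1+zwR^*)^{-1}.
\end{equation}
If the kernels of a matched pair have compact support in $U\times U$, its relative trace is the ordinary trace of $P^E-P^\CC\otimes1$. So \eqref{E:var}, \eqref{E:cyclic} and \eqref{E:res} yield, outside a discrete set of $z$,
\[
 \partial_z\log\Det_\rel(A+zw)=\Tr\big(wR^E(1+zwR^E)^{-1}-wR^F(1+zwR^F)^{-1}\big).
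\]
This is also the logarithmic derivative of the Fredholm determinant of
\begin{equation}\label{E:quot}
 (1+zwR^E)(1+zwR^F)^{-1}=1+zw(R^E-R^F)(1+zwR^F)^{-1}.
\end{equation}
Comparing at $z=0$, we see that this determinant equals $\Det_\rel(A+zw)/\Det_\rel A$.

By \eqref{E:res}, $(1+wR^F)^{-1}=1-w(A^F+w)^{-1}\psi$, and this is polynomially bounded. Hence at $z=1$ the operator \eqref{E:quot} tends to $1$ in trace norm. Both assertions follow.
\end{proof}

\begin{Prop}\label{P:mass}
For a nowhere vanishing vector field $X$,
\begin{equation}\label{E:mass}
 \lim_{T\to+\infty}\Det_\rel\big(\B_\even+T\,\Gamma\hc(X)\big)\ =\ e^{-2\pi i\,\eta_\rel(\D_X)}.
\end{equation}
The class $\xi_\eps(\n)$ of $\eta_\rel(\D_X)$ in $\CC/\ZZ$ depends only on $\n$ and $\eps=[X]$, and
\begin{equation}\label{E:sum}
 \xi_\eps(\n)+\xi_{\eps^*}(\n)\ \equiv\ \eta(\n)-n\etat \mod\ZZ .
\end{equation}
\end{Prop}

\begin{proof}
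The leading symbol of $\B_\even$ preserves $\Lambda_{\pm X}$. So $\B_\even$ differs from $\D_X\oplus\D_{-X}$ by an endomorphism of $\Lambda^\even T^*M\otimes\CC$, and Lemma~\ref{L:eta} gives \eqref{E:sum}.

Join $\B_\even+T\Gamma\hc(X)$ to $(\D_X-iT)\oplus(\D_{-X}+iT)$ by a linear homotopy. Along it, the symbol with parameter on $\Lambda_{\pm X}$ is the sum of the self-adjoint leading symbol of $\D_{\pm X}$ and a positive multiple of $\mp iT$. Hence it is invertible, and \eqref{E:mass} follows from Lemma~\ref{L:limit}.

By Lemma~\ref{L:limit}(i), the limit does not change under a homotopy of $(g^M,X)$. If $X'$ is nowhere vanishing and $X'-X$ is supported in a ball, apply Lemma~\ref{L:exc} with $w_T=T\Gamma\hc(X'-X)$. It shows that $X$ and $X'$ give the same limit.
\end{proof}

\section{The Witten Deformation of the Refined Analytic Torsion}\label{S:witten}

In this section we replace the graded determinant in \eqref{E:rho} by determinants of admissible operators. The resulting formula does not require $\Gamma$ to preserve the spectral subspaces, so it makes sense for the Witten deformation.

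\subsection{The deformed torsion}
Let $f$ and $g^M$ be as in Subsection~\ref{SS:FT}. Put
\[
 D_T=e^{-Tf}\n e^{Tf}+e^{Tf}\delta e^{-Tf}=D+T\hc(\grad f),\qquad \Delta_T=D_T^2.
\]
Then $\Delta_T$ preserves the degree, and
\begin{equation}\label{E:DeltaT}
 \Delta_T=\Delta+T\,\mathcal H+T^2|df|^2,
\end{equation}
where $\mathcal H$ is an endomorphism of $\Lambda^\bullet T^*M$.

Let $\Pi_T$ be the spectral projection of $\Delta_T$ for the eigenvalues of absolute value at most $\lambda$. Its image $C_T$ is a complex with differential $e^{-Tf}\n e^{Tf}$, and its kernel is acyclic. Multiplication by $e^{Tf}$ identifies the cohomology of $C_T$ with $H^\bullet(M,E)$. Since $\chi(M)=0$, we can choose an isomorphism $G_T:C_T^\even\to C_T^\odd$. Set
\begin{gather*}
 \hat D_T=D_T(1-\Pi_T)+G_T\Pi_T:\ \Omega^\even(M,E)\to\Omega^\odd(M,E),\\
 \hat\Delta_T=\Delta_T(1-\Pi_T)+\Pi_T .
\end{gather*}
The operators $\Gamma\hat D_T$ and $\hat\Delta_{T,k}=\hat\Delta_T|_{\Omega^k}$ are admissible and invertible. Define
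\begin{equation}\label{E:rhoT}
 \rho_T(\n):=\Det(\Gamma\hat D_T)\cdot\prod_k\Det(\hat\Delta_{T,k})^{-m_k}\cdot\phi[G_T]\ \in\ \Det\big(H^\bullet(M,E)\big).
\end{equation}

By \eqref{E:fred} and Lemma~\ref{L:alg}(i), this element is independent of $G_T$. It is also independent of $\lambda$. Indeed, increasing $\lambda$ adds an acyclic summand to $C_T$, and we may extend $G_T$ to this summand by $D_T$. Then $\hat D_T$ is unchanged, and the changes of the other two factors cancel by Lemma~\ref{L:alg}(iii).

\begin{Prop}\label{P:zero}
We have $\rho_0(\n)=\rho(\n,g^M)$. If $\n$ is Hermitian, this element is a positive multiple of $e^{-i\pi\eta(\n)}\,[\Gamma|_{\Ker\Delta}]$.
\end{Prop}

\begin{proof}
Choose $\theta\in(-\pi/2,0)$ so that $\theta$ and $\theta+\pi$ are Agmon angles for $\B$, and let $Z(s)=\zeta_{2\theta}(s,(\B^-)^2)$. For each eigenvalue $\mu$ of $\B^-$, one of $\pm\mu$ has argument in $(\theta,\theta+\pi)$, and the argument of the other is larger by $\pi$. Hence
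\[
 \zeta_\theta(s,\B^-)+\zeta_\theta(s,-\B^-)=(1+e^{-i\pi s})Z(s/2),
\]
and $\Det\B^-\cdot\Det(-\B^-)=e^{i\pi Z(0)-Z'(0)}$.

On $\Omega^\bullet_{(\lambda,\infty)}$ the differential $\n$ maps $\Ker\delta$ isomorphically onto $\Ker\n$ and commutes with $\Delta$. So \eqref{E:mk} gives
\[
 Z(s)=\sum_km_k\,\zeta_{2\theta}\big(s,\Delta|_{\Omega^k_{(\lambda,\infty)}}\big).
\]
Let $n_k=\dim\Omega^k_{[0,\lambda]}$ and $N=\dim\Omega^\even_{[0,\lambda]}=\sum_{k<r}n_k$. Since $d$ is odd, the $k$-th $\zeta$-function on the right equals $-n_k$ at $s=0$. As $n_k=n_{d-k}$ and $\lfloor k/2\rfloor+\lfloor(d-k)/2\rfloor=r-1$, we get $Z(0)\equiv(r-1)N$ mod~$2$. Taking $G_0=\Gamma$, we conclude that
\[
 \frac{\Det\B^+}{\Det(-\B^-)}=(-1)^{(r-1)N}\Det(\Gamma\hat D_0)\prod_k\Det(\hat\Delta_{0,k})^{-m_k}.
\]
The sign cancels the one in Lemma~\ref{L:alg}(ii). This proves the first assertion.

If $\n$ is Hermitian, take $\lambda=0$. Then $\Det\hat\Delta_{0,k}>0$, and $\Gamma\hat D_0=\B_\even+\Pi_0$ is self-adjoint with $\eta$-invariant $\eta(\n)$. For this operator $\zeta_>(0)+\zeta_<(0)=0$, because $d$ is odd. So $\zeta_<(0)=-\eta(\n)$, and \eqref{E:cuts} gives the second assertion.
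\end{proof}

\begin{Prop}\label{P:const}
Let $\nu_E(T)=\rho_T(\n)/\rho_0(\n)\in\CC^*$, and let $\nu_\CC(T)$ be the same ratio for the trivial line bundle. Then $\nu_E(T)=\nu_\CC(T)^n$ for all $T$.
\end{Prop}

\begin{proof}
Conjugate all operators by $e^{Tf}$. This function commutes with $\Gamma$, so no determinant changes. Keeping the notation, we now have $D_T=\n+\delta_T$ with $\delta_T=e^{2Tf}\delta e^{-2Tf}$, and $C_T$ is a subcomplex of the fixed de Rham complex.

Fix $T_0$, and choose $\lambda$ so that neither member of the pair $\Delta_{T_0}$ has an eigenvalue of absolute value $\lambda$. Symbols without the index $T$ refer to $T_0$, and a dot denotes the derivative at $T_0$. For $T$ near $T_0$, the operator
\[
 Y_T=\Pi_T\Pi+(1-\Pi_T)(1-\Pi)
\]
is an automorphism of the de Rham complex. It maps $C_{T_0}$ onto $C_T$. It induces the identity in cohomology, since $\Pi_T$ and $\Pi$ do. Take $G_T=Y_TGY_T^{-1}$. Then $\phi[G_T]$ is constant.

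The operators $\dot\Pi$ and $\dot Y$ are smoothing, and they are off-diagonal with respect to $\IM\Pi\oplus\Ker\Pi$. Up to operators with these two properties, the derivatives of $\hat D_T$ and $\hat\Delta_T$ are $\dot\delta(1-\Pi)$ and $(\n\dot\delta+\dot\delta\n)(1-\Pi)$. The discarded terms do not contribute to \eqref{E:var}, since $\hat D$ and $\hat\Delta$ are block diagonal.

The operator $\mathcal G=(1-\Pi)\hat\Delta^{-1}$ commutes with $\n$, and $(1-\Pi)\hat D^{-1}=\mathcal G(\n+\delta_{T_0})$. Put $t_k=\Tr_\rel(\mathcal G\n\dot\delta|_{\Omega^k})$, so that $t_0=t_{d+1}=0$. The operator $\mathcal G\delta_{T_0}\dot\delta$ has degree $-2$, so its relative trace vanishes. By \eqref{E:var} and \eqref{E:cyclic}, at $T=T_0$,
\[
 \partial_T\log\Det_\rel(\Gamma\hat D_T)=\sum_{k\ \even}t_k,\qquad
 \partial_T\log\Det_\rel\hat\Delta_{T,k}=t_k+t_{k+1}.
\]
By \eqref{E:mk}, the derivative of $\nu_E/\nu_\CC^n$ vanishes at $T_0$. Since $T_0$ is arbitrary and $\nu_E(0)=\nu_\CC(0)=1$, the proposition follows.
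\end{proof}

\section{Proof of the Comparison Theorem}\label{S:proof}

In this section we let $T\to+\infty$ in \eqref{E:rhoT}, with $\lambda=1$. We use the data $f$, $g^M$, $U$, $X$, $\sigma$ of Subsection~\ref{SS:FT} for the pair $(\eps,\gro_M)$. This choice of metric is harmless, since neither side of \eqref{E:main} depends on it. Fix a flat frame $s_1,\dots,s_n$ of $E$ over $U$, and a Hermitian metric on $E$ for which the frame is orthonormal near the critical points.

\subsection{The small eigenvalues}
Choose non-negative smooth functions with $\chi_0^2+\sum_p\chi_p^2=1$. Here $\chi_p$ equals $1$ near $p$ and is supported in a small ball around $p$, on which \eqref{E:morse} holds and the frame is orthonormal. By the Smale condition we may assume that this ball does not meet $W_q$ for any $q\ne p$ of the same index as $p$. We may also assume that it meets $W_p$ only in the disc $x_{k+1}=\dots=x_d=0$, where $k=\ind p$. Let $u_{p,T}$ be the real multiple of
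\[
 \chi_p\,e^{-T|x|^2/2}\,dx_1\wedge\dots\wedge dx_k
\]
which has $L^2$-norm one and is positive on $W_p$. Let $P_T$ be the orthogonal projection onto the span of the forms $u_{p,T}\otimes s_i$. Define the operator $\sigma_T$ on even forms by
\[
 \sigma_T=\sigma_TP_T,\qquad \sigma_T(u_{p,T}\otimes s_i)=u_{\sigma(p),T}\otimes s_i .
\]

\begin{Lem}\label{L:small}
The families $\Pi_T-P_T$ and $D_T\Pi_T$ are negligible. For large $T$, the operators $D_T+\sigma_T:\Omega^\even\to\Omega^\odd$ and $\Delta_T+P_T$ have inverses which are uniformly bounded on $L^2$.
\end{Lem}

\begin{proof}
Write $D_T=D_T^{\rm s}+\beta$, where $D_T^{\rm s}$ is self-adjoint and $\beta=\frac12(D-D^*)$. The operator $\beta$ is an endomorphism independent of $T$, and it vanishes on the supports of the $\chi_p$.

On the support of $\chi_p$, the operator $(D_T^{\rm s})^2$ is Witten's harmonic oscillator \cite{Wi}. Its kernel on $\RR^d$ is spanned by the forms $e^{-T|x|^2/2}dx_1\wedge\dots\wedge dx_k\otimes s_i$, and the rest of its spectrum lies in $[2T,\infty)$. If $P_Tu=0$, then $\chi_pu$ is orthogonal to this kernel, so
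\[
 \|D_T^{\rm s}\chi_pu\|^2\ge2T\|\chi_pu\|^2 .
\]
The analogue of \eqref{E:DeltaT} for $D_T^{\rm s}$ gives $\|D_T^{\rm s}\chi_0u\|^2\ge(cT^2-CT)\|\chi_0u\|^2$ with $c>0$. The sum of the left hand sides of these inequalities is at most $\|D^{\rm s}_Tu\|^2+C\|u\|^2$. Hence, for large $T$,
\begin{equation}\label{E:gap}
 \|D_T^{\rm s}u\|^2\ge T\|u\|^2\qquad\text{if}\quad P_Tu=0.
\end{equation}

The Gaussians are exponentially small where $d\chi_p\ne0$, so $D_TP_T$ and $P_TD_T$ are negligible. Thus $D_T$ differs from $D_T'=(1-P_T)D_T(1-P_T)$ by a negligible family. By \eqref{E:gap}, the restriction of $D_T'$ to $\Ker P_T$ is a uniformly bounded perturbation of a self-adjoint operator with no spectrum in $[-\sqrt T/2,\sqrt T/2]$. Its resolvent is therefore $O(T^{-1/2})$ on the disc $|z|\le1$. It follows that the block diagonal operators $D_T'+\sigma_T$ and $(D_T')^2+P_T$ have uniformly bounded inverses. This proves the second assertion.

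It also follows that $(z-D_T')^{-1}$ and $(z-D_T)^{-1}$ are uniformly bounded on $L^2$ for $|z|=1$, and that $P_T$ is the Riesz projection of $D_T'$ for the unit disc. By the elliptic estimate for $D$ and by duality, these resolvents are polynomially bounded on each Sobolev space. Hence
\[
 \Pi_T-P_T=\frac1{2\pi i}\oint_{|z|=1}(z-D_T)^{-1}(D_T-D_T')(z-D_T')^{-1}dz
\]
is negligible, and then so is $D_T\Pi_T$.
\end{proof}

The operator $J_T=\Pi_TP_T+(1-\Pi_T)(1-P_T)$ preserves the degree and differs from $1$ by a negligible family. For large $T$ it maps $\IM P_T$ isomorphically onto $C_T$. From now on we take
\[
 G_T=J_T\sigma_TJ_T^{-1}\big|_{C_T^\even}.
\]

\subsection{The finite dimensional factor}
Put $\mu_p(T)=\int_{W_p}e^{Tf}u_{p,T}>0$. The number $e^{-Tf(p)}\mu_p(T)$ is asymptotic to $(T/\pi)^{d/4-(\ind p)/2}$, so it is bounded below by a power of $T$. The forms $J_T(u_{p,T}\otimes s_i)$ make up a basis of $C_T$, and they differ from $u_{p,T}\otimes s_i$ by $O(T^{-\infty})$ in the $C^0$-norm. Since $f\le f(q)$ on $W_q$, we obtain for $\ind q=\ind p$
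\[
 \int_{W_q}e^{Tf}J_T(u_{p,T}\otimes s_i)=\mu_q(T)\big(\delta_{pq}\,s_i(q)+O(T^{-\infty})\big),
\]
where $\delta_{pq}$ is the Kronecker symbol. So $I\circ e^{Tf}:C_T\to C^\bullet(f,E)$ is an isomorphism of complexes for large $T$. The maps $G_T$ and $\sigma_E$ have the same matrix in the bases $J_T(u_{p,T}\otimes s_i)$ and $s_i(p)$. Therefore
\begin{equation}\label{E:finite}
 \phi[G_T]=\mu(T)^n\,\big(1+o(1)\big)\,\rho_{\eps,\gro_M}(\n),\qquad
 \mu(T):=\prod_p\mu_p(T)^{(-1)^{\ind p}}.
\end{equation}
The function $\mu(T)$ does not depend on $E$.

\subsection{The Laplacians}
By Lemma~\ref{L:small}, $\hat\Delta_T$ differs from $\Delta_T+P_T$ by a negligible family, and the latter operator has a bounded inverse. By \eqref{E:fred}, the ratio of their determinants in each degree tends to $1$.

Choose $0\le\chi\in C_c^\infty(U)$, positive at the critical points. By \eqref{E:DeltaT}, the family $\Delta_T+T^2\chi$ is elliptic with parameter, and so is its linear homotopy to $\Delta+T^2$. Apply Lemma~\ref{L:exc} with $w_T=P_T-T^2\chi$, and then Lemma~\ref{L:limit}. We get
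\begin{equation}\label{E:lap}
 \lim_{T\to+\infty}\Det_\rel\hat\Delta_{T,k}=\lim_{T\to+\infty}\Det_\rel(\Delta_k+T^2)=1 .
\end{equation}

\subsection{The first order operator}
In the same way, $\Gamma\hat D_T$ may be replaced by
\[
 \Gamma(D_T+\sigma_T)=\big(\B_\even+T\Gamma\hc(X)\big)+w_T,\qquad
 w_T=T\,\Gamma\hc(\grad f-X)+\Gamma\sigma_T .
\]
By \eqref{E:X}, the kernel of $w_T$ is supported in a fixed compact subset of $U\times U$. This is the step which uses the Euler structure. Lemma~\ref{L:small}, applied to the trivial line bundle, provides the bound on the inverse required in Lemma~\ref{L:exc}. From that lemma and Proposition~\ref{P:mass} we conclude that
\begin{equation}\label{E:first}
 \lim_{T\to+\infty}\Det_\rel(\Gamma\hat D_T)=e^{-2\pi i\,\xi_\eps(\n)} .
\end{equation}

\subsection{Proof of Theorem~\ref{T:main}}
Let $Q_E=\rat(\n)/\rho_{\eps,\gro_M}(\n)$, and let $Q_\CC$ be the same ratio for the trivial line bundle. The factors $e^{i\pi n\etat}$ and $\mu(T)^n$ cancel in $Q_E/Q_\CC^n$. So Propositions~\ref{P:zero} and \ref{P:const}, together with \eqref{E:rhoT} and \eqref{E:finite}, give
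\[
 Q_E/Q_\CC^n=\big(1+o(1)\big)\,\Det_\rel(\Gamma\hat D_T)\prod_k\big(\Det_\rel\hat\Delta_{T,k}\big)^{-m_k}.
\]
By \eqref{E:lap} and \eqref{E:first}, $Q_E=e^{-2\pi i\xi_\eps(\n)}Q_\CC^n$.

It remains to compute $Q_\CC$. For a Hermitian connection the Ray-Singer norm of $\rat$ is one \cite[Th.~11.3]{BK2}. For the trivial line bundle, the Ray-Singer norm equals the Milnor norm of the Thom-Smale complex; this is the Cheeger-M\"uller theorem in the form \cite[Th.~0.2]{BZ}. The element \eqref{E:FT} has Milnor norm one. Hence $|Q_\CC|=1$.

By Proposition~\ref{P:zero}, the refined analytic torsion of the trivial line bundle is a positive multiple of $[\Gamma|_{\Ker\Delta}]=[i^r\Gamma_0]=i^{-rh}[\Gamma_0]$. By the definition of $\gro_M$, its Farber-Turaev torsion is a positive multiple of $[\Gamma_0]$. Thus $Q_\CC=i^{-rh}$, and \eqref{E:main} follows. \hfill$\square$

\subsection{Proof of Corollaries~\ref{C:phase} and \ref{C:square}}
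If $\n$ is Hermitian and acyclic, then by Proposition~\ref{P:zero} the number $\rat(\n)$ is a positive multiple of $e^{-i\pi(\eta(\n)-n\etat)}$. Together with \eqref{E:main} this gives Corollary~\ref{C:phase}.

In Corollary~\ref{C:square} we may take $\gro=\gro_M$, since a change of $\gro$ multiplies the torsion by $(-1)^n$. From \eqref{E:main}, \eqref{E:tau} and \eqref{E:sum} we get
\[
 \tau_\n(\rho_{\eps,\gro_M})=(-1)^{rhn}e^{4\pi i\xi_\eps}e^{-2\pi i(\xi_\eps+\xi_{\eps^*})}
 =(-1)^{rhn}e^{2\pi i(\xi_\eps-\xi_{\eps^*})}.
\]
Theorem~\ref{T:main}, applied to $\eps$ and to $\eps^*$, shows that the last exponential equals $\rho_{\eps,\gro_M}/\rho_{\eps^*,\gro_M}$. By \eqref{E:epsstar} this is $\det\Mon_\n(c(\eps))$. \hfill$\square$

\section{The Sign of the Burghelea-Haller Quadratic Form}\label{S:BH}

In this section we prove Theorem~\ref{T:sign} and test our signs on two examples.

\subsection{The Su-Zhang theorem}
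The form $b$ and the metric $g^M$ define a bilinear form on $\Omega^\bullet(M,E)$. Let $\n^\#$ be the transpose of $\n$ and let $\Delta_b=(\n+\n^\#)^2$. Restricted to the spectral subcomplex of $\Delta_b$ for $[0,\lambda]$, the bilinear form induces, through $\phi$, a quadratic form on $\Det(H^\bullet(M,E))$. The form $\tauBH_{b,\n}$ is its product with $\prod_k\Det\big(\Delta_{b,k}^{(\lambda,\infty)}\big)^{(-1)^kk}$.

Let $\vartheta_b=\Tr(b^{-1}\n b)$, a closed $1$-form. Su and Zhang \cite[Th.~3.1, Th.~10.2]{SZ} proved the Burghelea-Haller conjecture. In odd dimension, cf.\ \cite[\S1.9]{BK4}, their result reads
\begin{equation}\label{E:SZ}
 \tauBH_{b,\n}\big(\rho_{\eps,\gro}(\n)\big)=\exp\big(\tfrac12\langle[\vartheta_b],c(\eps)\rangle\big).
\end{equation}

\subsection{Proof of Theorem~\ref{T:sign}}
Let $v(t)$, $t\in[0,1]$, be a non-zero parallel section of $\Lambda^nE$ along a loop $\gamma$. Along $\gamma$ we have $\vartheta_b=d\log b(v,v)$. A continuous branch of $v/\sqrt{b(v,v)}$ is a lift of $\gamma$ to the double covering which defines $w_1(E,b)$. Comparing its values at $t=0$ and $t=1$, we find
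\[
 \exp\Big(\tfrac12\int_\gamma\vartheta_b\Big)=(-1)^{\langle w_1(E,b),[\gamma]\rangle}\det\Mon_\n(\gamma).
\]
Take $\gamma$ representing $c(\eps)$ and divide \eqref{E:SZ} by \eqref{E:square}. In view of \eqref{E:cw}, the result is \eqref{E:sign}.

By Wu's formula, $w_{d-1}(M)$ is the square of the Wu class of degree $r-1$. The Wu classes of odd degree of an orientable manifold vanish. So if $r$ is even, both terms in the exponent of \eqref{E:sign} are even. \hfill$\square$

\subsection{Two examples}\label{SS:examples}
Let $M=\RR/\ZZ$ and $\n=d+i\alpha\,dx$ with $0<\alpha<2\pi$, so that $r=h=n=1$. Then $\B_\even=-i\partial_x+\alpha$, $\eta(\n)=\frac12-\frac\alpha{2\pi}$ and $\etat=\frac12$. Hence $\rat=i(1-e^{i\alpha})$. For $X=\partial_x$ we have $\D_X=\B_\even$, so $e^{-2\pi i\xi_\eps}=e^{i\alpha}$. The Thom-Smale complex gives $\rho_{\eps,\gro_M}=1-e^{-i\alpha}$. These values satisfy \eqref{E:main}.

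Let $M$ be the five-dimensional lens space $L(3;1,1,1)$, and let $E$ be the line bundle with monodromy $\omega=e^{2\pi i/3}$. Here $rhn=3$. For every $\eps$ we have $\rho_{\eps,\gro}=\pm\omega^j(\omega-1)^3$ for some $j$. Since $\n$ is Hermitian and acyclic, $\tau_\n(1)=|\rat|^{-2}=1/27$. Using $(\omega-1)^2=-3\omega$ we get $\tau_\n(\rho_{\eps,\gro})=-\omega^{2j}$. This is not a cube root of unity, so it is not a value of $\det\Mon_\n$. Thus the factor $(-1)^{rhn}$ in \eqref{E:square} cannot be omitted.

\end{document}
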